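\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\res}{\operatorname{res}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\title[Symplectic reflection algebras and reduction]{Symplectic reflection algebras and quantum Hamiltonian reduction: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof that the spherical symplectic reflection algebra of a wreath product $S_n\ltimes\Gamma^n$ is isomorphic to the quantum Hamiltonian reduction attached to the framed McKay quiver of $\Gamma$. The theorem is obtained in Losev's form, over the polynomial ring of all parameters, together with a formula for the isomorphism on generators. The argument is the same for all $\Gamma$ and $n$. It rests on Dunkl operators built from the inverse of the linear map that computes homomorphisms between two quiver representations.
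\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper compares two quantizations of the singularity $\C^{2n}/\Gamma_n$, where $\Gamma\subset\operatorname{SL}_2(\C)$ is finite and $\Gamma_n=S_n\ltimes\Gamma^n$. One is the spherical subalgebra $eHe$ of the symplectic reflection algebra. The other is a quantum Hamiltonian reduction $A$ of a Weyl algebra. We reprove Theorem 6.2.1 of \cite{L1}, the ``Main result'' of that paper: $eHe$ and $A$ are isomorphic as graded algebras, with a specified correspondence of parameters and a specified classical limit. The separate theorems on W-algebras in \cite[5.3]{L1} are not treated here.

For numerical parameters the isomorphism is due to Holland \cite{H} when $n=1$, to Etingof, Gan and Ginzburg \cite{EG,GG2} when $\Gamma=\{1\}$, to Oblomkov and Gordon \cite{O,Go} when $\Gamma$ is cyclic, and to Etingof, Gan, Ginzburg and Oblomkov \cite{EGGO} when the quiver is bipartite. Losev's uniform proof \cite{L1} uses quantized symplectic resolutions, Procesi bundles, completions and the automorphism group of $A$. His later classification of quantizations \cite{L2} gives another approach, through terminalizations and period maps.

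The closest earlier work is \cite{EGGO}, and we follow its plan. Both algebras are mapped to differential operators in $n$ variables, one by Dunkl operators and the other by radial parts, and the two maps are compared on paths in the framed quiver. In \cite{EGGO} this comparison is a computation that fills about half of the paper. A relative of it, the derivation of Lax matrices from Dunkl operators, appears in \cite{Ch}.

We make two changes to this plan. First, we write the Dunkl operators in terms of the inverse of Ringel's map $d_{x,y}$, whose kernel is $\Hom(x,y)$, see \cite{R}. The same inverse expresses derivatives transversal to a slice through the group action, so the comparison takes a few lines and works for every orientation of the quiver. Second, we keep the parameters as variables. Nakayama's lemma then allows us to divide by a parameter, and no special values need separate treatment.

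Besides basic facts on affine quivers, we quote only the quiver presentation of $H$ and the commutative isomorphism that enters the statement of the theorem. No resolutions, deformation theory or PBW theorem are used.

\subsection{Content of the paper}
Section \ref{S_algebras} defines the two algebras and states the theorem. Section \ref{S_delta} contains the linear algebra of $d_{x,y}$. The Dunkl operators are constructed in Section \ref{S_Dunkl} and compared with radial parts in Section \ref{S_radial}. Section \ref{S_proof} finishes the proof.

\subsection{Conventions and notation}
Let $N_0,\ldots,N_r$ be the irreducible $\Gamma$-modules, with $N_0$ trivial, and let $\delta_i=\dim N_i$. Let $Q$ be the affine Dynkin quiver of $\Gamma$, with any orientation, and $\overline Q$ its double. The letters $a,b$ denote arrows of $Q$. The arrow $a$ goes from $ta$ to $ha$, and $a^*$ is its opposite. Paths are composed like maps, and $e_i$ is the trivial path at $i$.

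The Euler form is $\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_a\alpha_{ta}\beta_{ha}$. Its symmetrization is positive semidefinite with radical $\mathbb Z\delta$. Put
$$\kappa_i=\delta_i-\sum_{ta=i}\delta_{ha}=\sum_{ha=i}\delta_{ta}-\delta_i,\qquad\text{so that}\quad\sum_i\delta_i\kappa_i=0.$$
Let $U=\bigoplus_iU_i$ with $U_i=\C^{\delta_i}$, let $o$ be the basis vector of $U_0$, and set
$$G_1=\prod_i\GL(U_i),\quad \g_1=\bigoplus_i\End U_i,\quad R=\bigoplus_a\Hom(U_{ta},U_{ha}).$$
Then $\dim R=\dim\g_1$. We regard $\xi\in\g_1$ and the components $x_a$ of $x\in R$ as endomorphisms of $U$. The component $\xi_0$ is a scalar. Let $\B$ be the set of matrix units of $\g_1$, and $\B_a$ the set of matrix units of the $a$-th summand of $R$. A bar over a matrix unit denotes its transpose.

\section{The two algebras}\label{S_algebras}
\subsection{Symplectic reflection algebras}
Let $P=\C[\hbar,k,c_1,\ldots,c_r]$ and let $\m\subset P$ be the ideal generated by the variables. Following \cite{EG}, define $H$ as the quotient of $P\otimes T(\C^{2n})\#\Gamma_n$ by the relations
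$$[u,v]=\hbar\,\omega(u,v)+\sum_sc_s\,\omega_s(u,v)s,\qquad u,v\in\C^{2n}.$$
Here $s$ runs over the symplectic reflections, and $\omega_s$ is the pullback of the symplectic form $\omega$ under the projection to $\operatorname{im}(s-1)$ along $\ker(s-1)$. We set $c_s=k$ if $s$ is conjugate to a transposition. We set $c_s=c_j$ if $s$ lies in a factor of $\Gamma^n$ and belongs there to the $j$-th nontrivial conjugacy class $S_j^0$ of $\Gamma$. For $n=1$ the variable $k$ does not occur in the relations. Let $e\in\C\Gamma_n$ be the trivial idempotent, and put
$$\mathbf c=\hbar+\sum_jc_j\sum_{\gamma\in S_j^0}\gamma,\qquad\lambda_i=\frac{\tr_{N_i}\mathbf c}{|\Gamma|},\qquad\nu=\frac k2.$$
Note that $\sum_i\delta_i\lambda_i=\hbar$.

Let $H'$ be the $P$-algebra generated by $S_n$ and $n$ copies of the path algebra $\C\overline Q$, subject to the following relations, where a subscript $\ell$ or $m$ indicates the copy. The group $S_n$ permutes the copies, the idempotents $e_{i,\ell}$ commute with all copies other than the $\ell$-th, and for $\ell\neq m$
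\begin{align}
&\sum_a[a_\ell,a_\ell^*]=\sum_i\lambda_ie_{i,\ell}+\nu\sum_{j\ne\ell}\sum_ie_{i,\ell}e_{i,j}s_{\ell j},\label{R1}\\
&[a_\ell,b_m]=0,\qquad[a_\ell^*,b_m]=\begin{cases}\nu\,e_{ta,\ell}\,e_{ha,m}\,s_{\ell m}&\text{if }a=b,\\0&\text{if }a\ne b,\end{cases}\label{R2}\\
&[a_\ell^*,b_m^*]=0.\label{R3}
\end{align}
By \cite[Theorem 3.5.2]{GG1}, or \cite[Theorem 3.4]{CBH} for $n=1$, the algebra $H'$ is isomorphic to $fHf$ for an idempotent $f\in\C\Gamma^n$ with $fe=ef=e$. The isomorphism sends $\frac1{n!}\sum_{\sigma\in S_n}\sigma e_{0,1}\cdots e_{0,n}$ to $e$, and so $eHe=eH'e$. We have rescaled the arrows of \cite{GG1} by $|\Gamma|^{-1/2}$. The proof there matches the relations, which are linear in the parameters, by a change of generators that does not involve the parameters. It is therefore valid over $P$.

For a path $w$ in $\overline Q$ from $0$ to $0$, define the power sum $\pi_w=\sum_\ell w_\ell\,e\in eHe$.

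\subsection{Quantum Hamiltonian reduction}
Put $W=U\otimes\C^n$ and $G=\prod_i\GL(W_i)$, so that $\g=\operatorname{Lie}G=\g_1\otimes\mathfrak{gl}_n$. The group $G$ acts on
$$X=(R\otimes\mathfrak{gl}_n)\oplus W_0.$$
Let $E_{\ell m}$ be the matrix units of $\mathfrak{gl}_n$, and $o_1,\ldots,o_n$ the standard basis of $W_0$.

Let $\A$ be the homogenized Weyl algebra of $T^*X$ with coefficients in $P$. It is generated by $\C[X]$ and the elements $p_v=\hbar\partial_v$, $v\in X$. For $\xi\in\g$, let $\widehat\xi\in\A$ be $\hbar$ times the vector field $x\mapsto\xi x$. The symmetrized quantum comoment map is $\Phi(\xi)=-\widehat\xi-\frac\hbar2\tr_X\xi$. The commutator with $\Phi(\xi)$ is $\hbar$ times the action of $\xi$ on $\A$. Set
\begin{equation}\label{eq_param}
\epsilon_0=\frac{\tr_{N_0}\mathbf c}{|\Gamma|}-\frac{k+\hbar}2,\qquad\epsilon_i=\frac{\tr_{N_i}\mathbf c}{|\Gamma|}\quad(i\ne0),
\end{equation}
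and define
$$\M=\A\big/\A\Big\{\Phi(\xi)-\sum_i\epsilon_i\tr\xi_i:\ \xi\in\g\Big\},\qquad A=\M^G.$$
The elements $\hbar,\epsilon_0,\ldots,\epsilon_r$ generate $P$ freely. Hence $A$ is the universal reduction $\A(\mathrm DQ,\mathbf v,\mathbf d)_h$ of \cite[6.2]{L1}, made into a $P$-algebra by the parameter correspondence (\ref{eq_param}) of that paper.

The coefficient of $\tr\xi_i$ in $\tr_X\xi$ is $2n\kappa_i$ for $i\ne0$ and $2n\kappa_0+1$ for $i=0$. So the left ideal defining $\M$ is generated by the elements $\Psi(\xi)=\widehat\xi+\chi(\xi)$, where $\chi(\xi)=\sum_i\chi_i\tr\xi_i$ and
$$\chi_0=\lambda_0+n\hbar\kappa_0-\nu,\qquad\chi_i=\lambda_i+n\hbar\kappa_i\quad(i\ne0).$$
The same formula defines $\chi$ on $\g_1$, and
\begin{equation}\label{eq_chi}
\hbar-\chi(1_U)=\nu.
\end{equation}

We will use four kinds of $G$-invariant matrices with entries in $\A$. Let $\widehat a$ and $I$ be the matrix and the column of coordinate functions on the $a$-th summand of $X$ and on $W_0$. Let $J$ be the row $(p_{o_1},\ldots,p_{o_n})$, and let
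$$\widehat{a^*}=-\sum_{v\in\B_a}\sum_{\ell,m}(\bar v\otimes E_{\ell m})\,p_{v\otimes E_{m\ell}}.$$
A path $w$ gives a product $\widehat w$ of these matrices. If $w$ goes from $0$ to $0$, then $J\widehat wI$ defines an element of $A$.

\subsection{The classical isomorphism}
Let $\Pi=\C\overline Q/(\sum_a[a,a^*])$ and $\Str=e_0\Pi e_0\cong\C[\C^2]^\Gamma$. Let $Z$ be the variety of $\Pi$-module structures on $U$, and $\mu=\sum_a[\widehat a,\widehat{a^*}]-IJ$ the classical moment map on $T^*X$. The definitions and the reductivity of $G$ give
$$eHe/\m eHe=(\Str^{\otimes n})^{S_n}=\C[\C^{2n}]^{\Gamma_n},\qquad A/\m A=\C[\mu^{-1}(0)]^G.$$
We quote the following facts from commutative algebra.
\begin{itemize}
\item[(C1)] $Z$ is irreducible, and evaluation of paths identifies $\Str$ with $\C[Z]^{G_1}$. See \cite[Theorem 1.2]{CB1} and \cite[Section 8]{CBH}.
\item[(C2)] Restriction to direct sums of $n$ points of $Z$, with $I=J=0$, is an isomorphism $\res:\C[\mu^{-1}(0)]^G\to(\Str^{\otimes n})^{S_n}$. See \cite[Theorem 3.4 and Section 5]{CB2} for the statement about varieties, and \cite[Theorem 1.4.1]{GG2} for the reducedness of $\mu^{-1}(0)$.
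\item[(C3)] The classes of the $\pi_w$ generate $(\Str^{\otimes n})^{S_n}$. This is Weyl's theorem on power sums, see \cite[Lemma 3.5]{CB2}.
\end{itemize}
The map in (C2) is the standard identification of the quiver variety with $\C^{2n}/\Gamma_n$, which is fixed in \cite[4.4]{L1} before the theorem is stated.

\subsection{Main result}
Both algebras are graded by giving degree $1$ to the arrows of $\overline Q$ and to the generators of $\A$, and degree $2$ to the parameters.

\begin{Thm}\label{Thm_main}
For every $\Gamma$ and every $n\geqslant1$ there is an isomorphism $\Upsilon:eHe\to A$ of graded $P$-algebras that reduces modulo $\m$ to $\res^{-1}$. It satisfies
\begin{equation}\label{eq_main}
\nu\,\Upsilon(\pi_w)=J\widehat wI
\end{equation}
for every path $w$ from $0$ to $0$.
\end{Thm}

Since $\Upsilon$ is $P$-linear, it may be specialized at any values of the parameters, including $\hbar=0$ and $k=0$.

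To prove the theorem, we construct homomorphisms $\vartheta$ from $eHe$ and $\rho$ from $A$ to one algebra $D$, with $\rho(J\widehat wI)=\nu\vartheta(\pi_w)$. We then show that $\Upsilon=\rho^{-1}\vartheta$ is defined and has the stated properties.

\section{Representations of dimension $\delta$}\label{S_delta}
\subsection{A determinant}
For $x,y\in R$ consider
$$d_{x,y}:\g_1\to R,\qquad\xi\mapsto(\xi x_a-y_a\xi)_a.$$
Its kernel is the space of homomorphisms from $x$ to $y$. Its determinant $\Delta(x,y)$ is Schofield's semi-invariant \cite{S1}. For $g\in G_1$ we have $d_{gx,y}(\xi)=d_{x,y}(\xi g)g^{-1}$ and $d_{x,gy}(\xi)=g\,d_{x,y}(g^{-1}\xi)$. Hence
\begin{equation}\label{eq_semi}
\Delta(gx,y)=\Delta(x,gy)=\Delta(x,y)\prod_i(\det g_i)^{\kappa_i}.
\end{equation}
Write $F_v(x,y)$ for the derivative of $\log\Delta$ in the first argument along $v\in R$. Write $F_{v,u}(x,y)$ for the derivative of $F_v$ in the second argument along $u\in R$.

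\begin{Lem}\label{Lem_generic}
A general $x\in R$ has only scalar endomorphisms. The polynomial $\Delta$ is nonzero, and $F_{v,u}(x,y)=F_{u,v}(y,x)$.
\end{Lem}
\begin{proof}
We begin with a dimension count from \cite{S2}. The points of $R$ with a subrepresentation of dimension $\beta$ form a closed subset. It is the image of a vector bundle over a product of Grassmannians, of total dimension $\dim R+\langle\beta,\delta-\beta\rangle$. Remove these subsets for all $\beta$ with $\langle\beta,\delta-\beta\rangle<0$. What remains is a dense open $G_1$-stable set $R^\circ$.

Let $x,y\in R^\circ$, and suppose that a homomorphism $x\to y$ has image of dimension $\beta\ne0,\delta$. Its image and kernel give $\langle\beta,\delta-\beta\rangle\geqslant0$ and $\langle\delta-\beta,\beta\rangle\geqslant0$. This is impossible, since the sum of these numbers is $-2\langle\beta,\beta\rangle<0$. So every nonzero homomorphism is invertible, which proves the first claim.

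It follows that the zero set of $\Delta$ in $R^\circ\times R^\circ$ is $\{(x,gx)\}$. This set is irreducible and symmetric in the two arguments. It is proper, because orbits have dimension less than $\dim G_1=\dim R$. So $\Delta\ne0$, exactly one irreducible factor $q$ of $\Delta$ has zeros in $R^\circ\times R^\circ$, and $q(y,x)=\pm q(x,y)$. The zero set of any other irreducible factor lies in $(R\setminus R^\circ)\times R$ or in $R\times(R\setminus R^\circ)$. Such a factor depends on only one of $x,y$, and does not contribute to $F_{v,u}$.
\end{proof}

\subsection{Three identities}
For $v\in R$ put $\xi_v=\xi_v(x,y)=d_{x,y}^{-1}(v)$. Under the trace pairing, the transpose of $d_{x,y}$ is
$$(C^a)_a\mapsto\sum_a(x_aC^a-C^ay_a),\qquad C^a\in\Hom(U_{ha},U_{ta}).$$
Equivalently, for any linear map $T$ defined on $R$,
\begin{equation}\label{id0}
\sum_a\sum_{v\in\B_a}(x_a\bar v-\bar vy_a)\otimes T(v)=\sum_{\eta\in\B}\bar\eta\otimes T(d_{x,y}\eta).
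\end{equation}
We also have
\begin{align}
\sum_{v\in\B_a}\bar v\xi_v&=\sum_{v\in\B_a}F_v\,\bar v,\label{id1}\\
\sum_{v\in\B_a,\,u\in\B_b}\bar v\xi_u\otimes\xi_v\bar u&=\sum_{v\in\B_a,\,u\in\B_b}F_{v,u}\,\bar v\otimes\bar u.\label{id2}
\end{align}
To see this, take $v'\in\B_a$ and $u'\in\B_b$. The derivative of $d=d_{x,y}$ in $x$ along $v'$ is $d':\xi\mapsto\xi v'$, and its derivative in $y$ along $u'$ is $d'':\xi\mapsto-u'\xi$. Therefore
\begin{align*}
F_{v'}&=\tr(d'd^{-1})=\sum_{v\in\B_a}\tr(\bar v\xi_vv'),\\
F_{v',u'}&=-\tr(d'd^{-1}d''d^{-1})=\sum_{v\in\B_a,\,u\in\B_b}\tr(\bar v\xi_uv')\tr(\xi_v\bar uu').
\end{align*}
These are (\ref{id1}) paired with $v'$ and (\ref{id2}) paired with $v'\otimes u'$.

\subsection{A transversal line}
Fix $x^\circ\in R$ with only scalar endomorphisms. The tangent space $[\g_1,x^\circ]$ to its orbit is a hyperplane. Choose $\dot x$ outside this hyperplane and put $x(z)=x^\circ+z\dot x$. Then $G_1\cdot x(\C)$ is dense in $R$. Every $v\in R\otimes\C(z)$ can be written uniquely as
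\begin{equation}\label{eq_line}
v=\alpha_v(z)\,\dot x+[\eta_v(z),x(z)],\qquad\eta_v\in\g_1\otimes\C(z),\quad(\eta_v)_0=0,
\end{equation}
with $\alpha_v\in\C(z)$.

Put $K=\C(z_1,\ldots,z_n)$ and $x_\ell=x(z_\ell)$. By (\ref{eq_semi}) and Lemma \ref{Lem_generic}, the map $d_{x_\ell,x_m}$ is invertible over $K$ for $\ell\ne m$.

Let $D$ be the $P$-algebra generated by $K$ and the operators $p_\ell=\hbar\,\partial/\partial z_\ell$. The monomials in the $p_\ell$ form a basis of $D$ over $P\otimes K$. The group $S_n$ acts on $D$ by permuting the variables, and $\sigma_{\ell m}$ denotes a transposition acting in this way.

\section{Dunkl operators}\label{S_Dunkl}
\subsection{Definition}
Define elements of $\End U\otimes D$ by
\begin{align*}
T_v^\ell&=\alpha_v(z_\ell)p_\ell+\hbar\,\eta_v(z_\ell)-\chi(\eta_v(z_\ell)),\\
\nabla_\ell^a&=-\sum_{v\in\B_a}\bar v\Big(T^\ell_v+\hbar\sum_{m\ne\ell}F_v(x_\ell,x_m)\Big).
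\end{align*}
We work in the algebra $\mathcal E=\End(U^{\otimes n})\otimes(D\#S_n)$, where a superscript $(\ell)$ indicates the tensor factor on which a matrix acts. For $\ell\ne m$ put
$$\tau^a_{\ell m}=\sum_{v\in\B_a}\bar v^{(\ell)}\,\xi_v(x_\ell,x_m)^{(m)}\,\sigma_{\ell m}.$$

\begin{Prop}\label{Prop_Dunkl}
There is a $P$-algebra homomorphism $\theta:H'\to\mathcal E$ under which $S_n$ permutes the tensor factors and the variables simultaneously, $e_{i,\ell}$ projects the $\ell$-th factor to $U_i$, and
$$\theta(a_\ell)=(x_{\ell,a})^{(\ell)},\qquad\theta(a_\ell^*)=(\nabla_\ell^a)^{(\ell)}+\nu\sum_{m\ne\ell}\tau_{\ell m}^a.$$
\end{Prop}

For $\Gamma=\{1\}$ and $x(z)=z$ this gives $\theta(a_\ell^*)=-p_\ell-\sum_{m\ne\ell}(z_\ell-z_m)^{-1}(\hbar-\nu\sigma_{\ell m})$, the usual Dunkl operator up to sign and gauge.

\subsection{Proof of Proposition \ref{Prop_Dunkl}}
We omit $\theta$ from the notation. The relations with $S_n$ and the idempotents are clear, as is $[a_\ell,b_m]=0$. By symmetry we may take $\ell=1$ and $m=2$ in the remaining ones.

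{\it Step 1: relation (\ref{R2}).} The only term of $a_1^*$ that fails to commute with $b_2$ is $\nu\tau^a_{12}$. We have
$$[\tau^a_{12},b_2]=\sum_{v\in\B_a}\bar v\otimes(\xi_vx_{1,b}-x_{2,b}\xi_v)\,\sigma_{12}.$$
The expression in parentheses is the $b$-component of $v$. So the sum vanishes if $a\ne b$. If $a=b$, it equals $\sum_v(\bar v\otimes v)\sigma_{12}=e_{ta,1}e_{ha,2}s_{12}$.

{\it Step 2: relation (\ref{R1}).} Identity (\ref{id0}) with $T(v)=\xi_v$ gives
$$\sum_a[a_1,\tau^a_{1j}]=\sum_{\eta\in\B}\bar\eta^{(1)}\eta^{(j)}\sigma_{1j}=\sum_ie_{i,1}e_{i,j}s_{1j}.$$
It remains to show that $\sum_a[x_a,\nabla_1^a]=\sum_i\lambda_ie_i$, where $x=x_1$. Write $T_v=T_v^1$. By (\ref{eq_line}) and (\ref{eq_chi}),
$$[T_v,x_a]=\hbar v\quad(v\in\B_a),\qquad T_{[\eta,x]}=\hbar\eta-\chi(\eta)-\nu\eta_0\quad(\eta\in\g_1).$$
So (\ref{id0}) with $y=x$ yields
\begin{align*}
-\sum_a\sum_{v\in\B_a}[x_a,\bar vT_v]&=-\sum_{\eta\in\B}\bar\eta\,T_{[\eta,x]}+\hbar\sum_a\sum_{v\in\B_a}\bar vv\\
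&=\nu e_0+\sum_i\Big(\chi_i-\hbar\delta_i+\hbar\sum_{ta=i}\delta_{ha}\Big)e_i\\
&=\sum_i\big(\lambda_i+(n-1)\hbar\kappa_i\big)e_i.
\end{align*}
By (\ref{id0}) and (\ref{eq_semi}), each of the $n-1$ terms of $\nabla_1^a$ involving $F$ contributes $-\hbar\sum_\eta\bar\eta F_{[\eta,x]}=-\hbar\sum_i\kappa_ie_i$. The total is $\sum_i\lambda_ie_i$.

{\it Step 3: relation (\ref{R3}), nontrivial permutations.} We adapt the familiar argument that tests a commutator of Dunkl operators against coordinate functions, see \cite{EM}. Fix $b$ and put $C^a=[a_1^*,b_2^*]$. The Jacobi identity and Steps 1 and 2 give
\begin{align*}
\sum_a[a_1,C^a]&=\Big[\sum_a[a_1,a_1^*],b_2^*\Big]+\sum_a\big[a_1^*,[a_1,b_2^*]\big]\\
&=\nu\Big[\sum_ie_{i,1}e_{i,2}s_{12},\,b_2^*\Big]-\nu\big[b_1^*,\,e_{tb,2}e_{hb,1}s_{12}\big]=0.
\end{align*}
Indeed, both brackets in the last line equal $(b_1^*e_{tb,2}-b_2^*e_{hb,1})s_{12}$.

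Write $C^a=\sum_\sigma C^a_\sigma\,\sigma$, where $\sigma$ permutes only the variables and $C^a_\sigma\in\End(U^{\otimes n})\otimes D$. For each $\sigma$ we obtain
$$\sum_a\big((x_{1,a})^{(1)}C^a_\sigma-C^a_\sigma\,(x_{\sigma(1),a})^{(1)}\big)=0.$$
Suppose that $\sigma(1)\ne1$ and that some $C^a_\sigma$ is nonzero. Take the terms of highest order in the $p_\ell$ that occur in the family $(C^a_\sigma)_a$. They are annihilated by the transpose of $d_{x_1,x_{\sigma(1)}}$, acting in the first tensor factor. That map is invertible, a contradiction. So $C^a_\sigma=0$ if $\sigma(1)\ne1$, and by symmetry also if $\sigma(2)\ne2$.

Every permutation occurring in $C^a$ is a product, in some order, of an element of $\{1,\sigma_{1j}\}$ and an element of $\{1,\sigma_{2j'}\}$. Such a product fixes $1$ and $2$ only if both factors are $1$ or both are $\sigma_{12}$. Hence
$$C^a=\big[(\nabla_1^a)^{(1)},(\nabla_2^b)^{(2)}\big]+\nu^2[\tau^a_{12},\tau^b_{21}].$$

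{\it Step 4: relation (\ref{R3}), the remaining term.} Put
$$S=\sum_{v\in\B_a,\,u\in\B_b}\big(F_{v,u}(x_1,x_2)-F_{u,v}(x_2,x_1)\big)\,\bar v^{(1)}\bar u^{(2)}.$$
Identity (\ref{id2}), applied to each of the two products, gives $[\tau^a_{12},\tau^b_{21}]=S$. By (\ref{eq_semi}), the function $F_v(x,y)$ is $G_1$-invariant in $y$. So (\ref{eq_line}) implies $[T_u^2,F_v(x_1,x_2)]=\hbar F_{v,u}(x_1,x_2)$, and likewise with $1$ and $2$ exchanged. Therefore the first commutator equals $-\hbar^2S$. Thus $C^a=(\nu^2-\hbar^2)S$, and $S=0$ by Lemma \ref{Lem_generic}.\qed

\subsection{The homomorphism $\vartheta$}
The algebra $\mathcal E$ acts on $U^{\otimes n}\otimes D$, with $D$ acting by left multiplication and $\sigma$ by permuting the variables. This action commutes with right multiplication by $D^{S_n}$, and the image of $\theta(e)$ is $o^{\otimes n}\otimes D^{S_n}$. Put $\mathbf 1=o^{\otimes n}\otimes1$. Then the formula
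$$\theta(\phi)\mathbf 1=o^{\otimes n}\otimes\vartheta(\phi),\qquad\phi\in eHe,$$
defines a $P$-algebra homomorphism $\vartheta:eHe\to D$.

\section{Radial parts}\label{S_radial}
\subsection{Restriction to a slice}
Consider the $K$-point
$$\x=\Big(\sum_\ell x_\ell\otimes E_{\ell\ell},\ \sum_\ell o_\ell\Big)$$
of $X$, and put $\x_\ell=\partial\x/\partial z_\ell$ and $1_m=1_U\otimes E_{mm}\in\g$. For $\xi\in\g_1\otimes K$ we have
$$(\xi\otimes E_{m\ell})\x=\big(d_{x_\ell,x_m}(\xi)\otimes E_{m\ell},\ \xi_0o_m\big).$$
Hence, for $v\in R$ and $m\ne\ell$,
\begin{equation}\label{eq_tangent}
\begin{split}
o_m&=1_m\x,\\
v\otimes E_{\ell\ell}&=\alpha_v(z_\ell)\,\x_\ell+(\eta_v(z_\ell)\otimes E_{\ell\ell})\x,\\
v\otimes E_{m\ell}&=\big(\xi_v\otimes E_{m\ell}-(\xi_v)_0\,1_m\big)\x,\qquad\xi_v=\xi_v(x_\ell,x_m).
\end{split}
\end{equation}
Let $\zeta_j$ be a basis of $\g$. By (\ref{eq_tangent}) the vectors $\x_\ell$ and $\zeta_j\x$ span $X\otimes K$. They form a basis, since $\dim X=n+\dim\g$.

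For a left $\A$-module $\mathcal N$, let $\mathcal N|=K\otimes_{\C[X]}\mathcal N$ be its restriction to $\x$, and write $\phi|=1\otimes\phi$. We extend the notation $(p_v\phi)|$ by $K$-linearity to $v\in X\otimes K$. As usual for inverse images, $\mathcal N|$ is a $D$-module with
\begin{equation}\label{eq_rule1}
p_\ell\cdot(\phi|)=(p_{\x_\ell}\phi)|.
\end{equation}

\begin{Lem}\label{Lem_free}
The $D$-module $\M|$ is free with basis $1|$.
\end{Lem}
\begin{proof}
Consider the elements $p^\alpha\cdot(\Psi^\beta|)$ of the $(D,\A)$-bimodule $\A|$. Here $p^\alpha$ is a monomial in the $p_\ell$, and $\Psi^\beta$ is an ordered monomial in the $\Psi(\zeta_j)$. Their terms of highest order are the monomials in the basis $\x_\ell,\zeta_j\x$ of $X\otimes K$. So they form a basis of $\A|$ over $P\otimes K$. Since $[\Psi(\g),\Psi(\g)]\subset\hbar\Psi(\g)$, those with $\beta\ne0$ span $(\A|)\Psi(\g)$. The quotient by this submodule is $\M|$.
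\end{proof}

From now on we identify $\M|$ with $D$. The right action of $A$ on $\M$ induces an action on $\M|$ that commutes with $D$. Therefore
$$\rho:A\to D,\qquad\rho(\phi)=\phi|,$$
is a $P$-algebra homomorphism.

\subsection{Comparison with Dunkl operators}
Let $f\in(W\otimes\M)^G$, and write $f|=(f_1,\ldots,f_n)$ with $f_m\in U\otimes D$. The permutation matrices in $G$ act on $\x$ by permuting the variables, so $f_m=\sigma_{1m}(f_1)$.

Left multiplication by $\Psi(\xi)$ on $\M$ is $-\hbar$ times the action of $\xi$. Since $f$ is invariant, we get
\begin{equation}\label{eq_rule2}
(p_{\xi\x}f)|=(\hbar\xi-\chi(\xi))\,f|,\qquad\xi\in\g\otimes K,
\end{equation}
where $\xi$ acts on $W$ in the right-hand side.

\begin{Prop}\label{Prop_compare}
We have $\rho(J\widehat wI)=\nu\,\vartheta(\pi_w)$ for every path $w$ from $0$ to $0$.
\end{Prop}
\begin{proof}
Substitute (\ref{eq_tangent}) into (\ref{eq_rule1}) and (\ref{eq_rule2}), and use (\ref{eq_chi}). For $m\ne1$ in the last formula, and $\xi_v=\xi_v(x_1,x_m)$, this gives
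\begin{equation}\label{eq_three}
\begin{split}
(p_{o_m}f)_m&=\nu f_m,\\
(p_{v\otimes E_{11}}f)_1&=T_v^1f_1,\\
(p_{v\otimes E_{m1}}f)_m&=\hbar\xi_vf_1-\nu(\xi_v)_0f_m.
\end{split}
\end{equation}
By the definition of $\widehat{a^*}$ and by (\ref{id1}), it follows that
$$(\widehat{a^*}f)_1=\nabla_1^af_1+\nu\sum_{m\ne1}\sum_{v\in\B_a}(\xi_v)_0\,\bar v\,\sigma_{1m}(f_1).$$
Put $\iota(f)=f_1\otimes o^{\otimes(n-1)}\in U^{\otimes n}\otimes D$. Since $\xi_vo=(\xi_v)_0o$, the last formula says that $\iota(\widehat{a^*}f)=\theta(a_1^*)\iota(f)$. Clearly also $\iota(\widehat af)=\theta(a_1)\iota(f)$ and $\iota(I)=\mathbf 1$.

Now take $f=\widehat wI$, whose components lie in $U_0\otimes D=D$. We have shown that $\theta(w_1)\mathbf 1=o^{\otimes n}\otimes f_1$. Applying $\theta(s_{1m})$ gives $\theta(w_m)\mathbf 1=o^{\otimes n}\otimes f_m$. Thus $\vartheta(\pi_w)=\sum_mf_m$. The first formula in (\ref{eq_three}) gives $(Jf)|=\nu\sum_mf_m$.
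\end{proof}

\section{Proof of the main theorem}\label{S_proof}
\subsection{Reduction modulo the parameters}
Let $\bar\vartheta$ and $\bar\rho$ be the reductions of $\vartheta$ and $\rho$ modulo $\m$. They take values in $D/\m D=K[p_1,\ldots,p_n]$.

\begin{Lem}\label{Lem_classical}
The map $\bar\vartheta$ is injective, and $\bar\rho=\bar\vartheta\circ\res$.
\end{Lem}
\begin{proof}
Let $\psi(z,p)$ be the representation of $\overline Q$ on $U$ given by
$$a\mapsto x(z)_a,\qquad a^*\mapsto-p\sum_{v\in\B_a}\alpha_v(z)\bar v.$$
The fiber of the projection $Z\to R$ over $x$ is the annihilator of $[\g_1,x]$. By (\ref{eq_line}), for general $z$ the map $\psi(z,\cdot)$ parametrizes the fiber over $x(z)$. So the $G_1$-translates of the points $\psi(z,p)$ contain the preimage in $Z$ of a dense open subset of $R$. By (C1), the pullback $\psi^*:\Str\to\C(z)[p]$ is injective.

The formulas for $\theta$ show that $\bar\vartheta$ is the restriction of $(\psi^*)^{\otimes n}$ to $(\Str^{\otimes n})^{S_n}$. Hence it is injective.

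By (\ref{eq_tangent}), restriction to the slice sends $p_{v\otimes E_{\ell\ell}}$ to $\alpha_v(z_\ell)p_\ell$ modulo $\m$. It sends $p_{o_m}$, and $p_{v\otimes E_{m\ell}}$ for $m\ne\ell$, to $0$. Thus $\bar\rho$ is evaluation at the point $\bigoplus_\ell\psi(z_\ell,p_\ell)$ with $I=\sum_\ell o_\ell$ and $J=0$. The scalars in $G$ rescale $I$ and fix the other components of this point. So an invariant function has the same value at $I=0$, and $\bar\rho=(\psi^*)^{\otimes n}\circ\res$.
\end{proof}

\subsection{Division by $\nu$}
We use an auxiliary grading on $eHe$, $A$ and $D$. In it, $K$, $\C[X]$ and the arrows $a$ have degree $0$, while $a^*$, $p_v$, $p_\ell$ and the parameters have degree $1$. It is nonnegative, and $\vartheta$ and $\rho$ preserve it. So the graded Nakayama lemma applies to all three algebras as $P$-modules.

\begin{Lem}\label{Lem_summand}
Let $M$ be a nonnegatively graded $P$-module, and $\varphi:M\to D$ a graded $P$-linear map that is injective modulo $\m$. Then $\varphi$ is injective and $D/\varphi(M)$ is free over $P$.
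\end{Lem}
\begin{proof}
Lift a homogeneous basis of $M/\m M$ to homogeneous elements of $M$. These generate $M$. Their images in $D/\m D$ extend to a homogeneous basis. Since $D$ is graded free over $P$, any homogeneous lift of that basis is a $P$-basis of $D$. So $\varphi$ takes our generators to part of a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
By Lemmas \ref{Lem_classical} and \ref{Lem_summand} and by (C2), the maps $\vartheta$ and $\rho$ are injective, and $D/\rho(A)$ is torsion free over $P$. Proposition \ref{Prop_compare} shows that $\nu\vartheta(\pi_w)\in\rho(A)$. Hence $\vartheta(\pi_w)\in\rho(A)$.

By (C3) and Nakayama's lemma, the $\pi_w$ generate the $P$-algebra $eHe$. So $\Upsilon=\rho^{-1}\vartheta$ is a well-defined injective homomorphism of $P$-algebras, and it satisfies (\ref{eq_main}). By Lemma \ref{Lem_classical} it reduces modulo $\m$ to $\res^{-1}$. Nakayama's lemma then shows that it is surjective.

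Finally, return to the grading in the theorem. If $w$ has length $N$, then $\pi_w$ has degree $N$ and $J\widehat wI$ has degree $N+2$. Since $A$ embeds in $D$, it has no $\nu$-torsion. So (\ref{eq_main}) shows that $\Upsilon(\pi_w)$ has degree $N$, and $\Upsilon$ is graded.
\end{proof}

\end{document}
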